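\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Us}{\mathbb{I}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of Exact Reconstruction for the Euclidean Distance Geometry Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euclidean distance geometry problem asks for the positions of $n$ points when only some of their pairwise distances are known. Tasissa and Lai showed that, with high probability, nuclear norm minimization recovers a rank $r$ Gram matrix of coherence $\nu$ from $O(nr\nu\log^2 n)$ uniformly random distances. Their proof builds a dual certificate by the golfing scheme. This paper gives a short proof with no certificate. The deviation of a competing solution is measured by the $\ell_1$ norm of its errors in the squared distances. In this norm, recovery reduces to a bound on one sum of independent random matrices. The argument uses only one of the three coherence conditions and shows that recovery from $m$ samples fails with probability at most $n(n+1)\exp(-m/(32\nu nr))$. Thus $O(nr\nu\log n)$ samples suffice, and the original theorem follows with its stated constants.
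\end{abstract}

\section{Introduction}

In molecular conformation and in sensor network localization, one measures some of the distances within a set of points and wishes to find the points. This is the Euclidean distance geometry (EDG) problem. To fix the setting, let $p_1,\dots,p_n$ span $\real^r$ and have centroid zero. Their Gram matrix $M=[p_i^Tp_j]$ is positive semidefinite, has rank $r$, satisfies $M\bm 1=\bm 0$, and determines the points up to an orthogonal map. The squared distances $D_{ij}=M_{ii}+M_{jj}-2M_{ij}$ are linear in $M$. When they are known for a random list $\Omega$ of $m$ pairs, the following program was proposed in \cite{laili} to find $M$.
\begin{align}
\textrm{minimize}\quad &\|X\|_*\nonumber\\
\textrm{subject to}\quad &X_{ii}+X_{jj}-2X_{ij}=D_{ij},\qquad (i,j)\in\Omega,\label{eq:edg}\\
&X\bm 1=\bm 0,\quad X=X^T,\quad X\succeq 0.\nonumber
\end{align}
The main theorem of Tasissa and Lai \cite[Theorem 1]{tl} states that $M$ is the unique solution with high probability once $m$ is of order $nr\nu\log^2n$, where $\nu$ is a coherence parameter. The purpose of this paper is to prove that theorem by a shorter route.

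\paragraph{Related Work}
Cand\`es and Recht \cite{cr} proved exact matrix completion by constructing a dual certificate. Gross \cite{gross} simplified the construction with the golfing scheme, which is also the basis of Recht's proof \cite{recht} and of the recent exposition \cite{bss}. Tasissa and Lai adapted golfing to \eqref{eq:edg} in \cite{tl}, and to general non-orthogonal bases in \cite{tl2}. Lichtenberg and Tasissa \cite{lt} gave a compact formula for the dual basis used in \cite{tl}. Later works use this dual basis to analyze non-convex EDG algorithms \cite{gtk,sct}. For entrywise sampling, Hariri \cite{hariri} and Yan et al.\ \cite{yan} recently obtained the optimal order $\mu nr\log n$ under the standard incoherence $\mu$ alone. Both construct certificates, the first from a Neumann sum and the second from U-statistics.

Our argument draws on two other lines of work. The first proves recovery by showing that the measurements are bounded below on all descent directions of the objective. See Tropp's account \cite{tropp} of this approach and of Mendelson's small ball method. The second is the sampling of subspaces of $L_1$, due to Talagrand \cite{talagrand} and developed by Cohen and Peng \cite{cp}. From them we take the following sequence of steps: symmetrize, remove the absolute values by contraction, project, and apply $\ell_1$--$\ell_\infty$ duality. Symmetrization and contraction are also familiar in noisy matrix completion \cite{nw}, where they give approximate recovery. Lower bounds in $\ell_1$ are used together with a certificate in phase retrieval \cite{csv}. Our matrix estimate is that of Ahlswede and Winter \cite{aw}. The step we have not seen elsewhere is to apply the $L_1$ argument to the descent directions of a completion problem, which yields exact recovery.

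\paragraph{Main Challenges}
A competitor to $M$ may depend on the sample, so all competitors must be excluded at once. For completion problems this is hard to do in the Frobenius norm. Tropp \cite{tropp} points out that the small ball method does not readily apply to them, and Krahmer and St\"oger \cite{ks} show that entrywise sampling is poorly conditioned on the descent directions in that norm. The EDG problem has the further difficulty that its measurement basis is not orthogonal. The proof in \cite{tl} therefore inverts the Gram matrix of the basis, establishes injectivity on a tangent space, and constructs a certificate from $O(\log n)$ batches of samples, with three concentration estimates for each batch.

We avoid these steps by taking the $\ell_1$ norm of the full vector of measurements as the norm of a deviation. The expected size of a random measurement is then the same for every deviation of unit norm, whether or not the basis is orthogonal. Only the fluctuation around this mean has to be estimated.

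\paragraph{Major Contributions}
\begin{enumerate}
\item We prove \cite[Theorem 1]{tl} from one deterministic inequality and one exponential moment bound. No lemma of \cite{tl} is used. The two standard probabilistic lemmas that we need are proved in the Appendix. Apart from elementary facts, the only result quoted without proof is the Golden--Thompson inequality.
\item The same proof gives a stronger statement. It saves a factor of $\log n$ in the number of samples, dispenses with two of the three coherence conditions, and yields an error bound for noisy distances.
\end{enumerate}
Section \ref{sec:dual} sets up the basis, the coherence conditions and the sampling model. Section \ref{sec:proof} states and proves the main result, and Section \ref{sec:conclusion} concludes.

\paragraph{Notation}
Table \ref{tab:notation} lists the general notation. We assume $r\ge1$, and hence $n\ge2$, since $M=0$ is always recovered. Logarithms without a subscript are natural.

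\begin{table}[h!]
\renewcommand{\arraystretch}{1.3}
\caption{Notation}
\label{tab:notation}
\centering
\begin{tabular}{|cl||cl|}
\hline
$e_i$, $\bm 1$ & Coordinate vector, vector of ones & $\|x\|_2$, $\|x\|_\infty$ & Euclidean norm, maximum norm\\
$\ip{X}{Y}$ & $\Tr(X^TY)$ & $\|X\|$, $\|X\|_*$ & Operator norm, nuclear norm\\
$\Us$ & $\{(i,j):1\le i<j\le n\}$ & $L$ & $|\Us|=n(n-1)/2$\\
$\Sym$ & $\{X\in\real^{n\times n}:X=X^T,\ X\bm 1=\bm 0\}$ & $\Sym_+$ & $\{X\in\Sym:X\succeq0\}$\\
\hline
\end{tabular}
\end{table}

\section{Dual Basis Formulation}
\label{sec:dual}

\paragraph{Dual basis}
For $\alpha=(i,j)\in\Us$, put $b_\alpha=e_i-e_j$ and $w_\alpha=b_\alpha b_\alpha^T\in\Sym$. Then $\ip{X}{w_\alpha}=X_{ii}+X_{jj}-2X_{ij}$ for symmetric $X$, so \eqref{eq:edg} reads
\begin{equation}\label{eq:program}
\underset{X\in\Sym_+}{\textrm{minimize}}\quad\|X\|_*\qquad\textrm{subject to}\quad \ip{X-M}{w_\alpha}=0\quad\textrm{for all }\alpha\in\Omega.
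\end{equation}
Every $G\in\Sym$ has the expansion
\begin{equation}\label{eq:expansion}
G=-\sum_{(i,j)\in\Us}G_{ij}\,w_{(i,j)},
\end{equation}
because the two sides have equal off-diagonal entries and zero row sums. The off-diagonal entries also force the coefficients, so $\{w_\alpha\}$ is a basis of $\Sym$. Its dual basis $\{v_\alpha\}\subset\Sym$ is determined by $\ip{G}{v_{(i,j)}}=-G_{ij}$, which is equivalent to the formula of \cite{lt}. Taking $G=nI-\bm 1\bm 1^T$ in \eqref{eq:expansion} gives
\begin{equation}\label{eq:sumw}
\sum_{\alpha\in\Us}b_\alpha b_\alpha^T=nI-\bm 1\bm 1^T\preceq nI.
\end{equation}
We work with the two norms
\[
\|X\|_w=\sum_{\alpha\in\Us}|\ip{X}{w_\alpha}|,\qquad \eta(G)=\max_{(i,j)\in\Us}|G_{ij}|
\]
on $\Sym$. Pairing \eqref{eq:expansion} with $X$ shows that
\begin{equation}\label{eq:holder}
|\ip{G}{X}|\le\eta(G)\,\|X\|_w\qquad\textrm{for all }G,X\in\Sym.
\end{equation}

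\paragraph{Coherence}
Let the columns of $U\in\real^{n\times r}$ be an orthonormal basis of the range of $M$. Put $P=UU^T$ and $Q=I-P$. The projection onto the tangent space at $M$ is
\[
\PT G=PG+GP-PGP=G-QGQ.
\]
Since $M\bm 1=\bm 0$, we have $U^T\bm 1=\bm 0$ and $Q\bm 1=\bm 1$. Hence $P\in\Sym$, and $\PT$ maps $\Sym$ into $\Sym$.

\begin{definition}[\cite{tl}]
A matrix $M\in\Sym_+$ of rank $r$ has coherence $\nu$ if, for every $\alpha\in\Us$,
\begin{gather}
\sum_{\gamma\in\Us}\ip{\PT w_\alpha}{w_\gamma}^2\le\frac{2\nu r}{n},\qquad
\sum_{\gamma\in\Us}\ip{\PT v_\alpha}{w_\gamma}^2\le\frac{4\nu r}{n},\label{eq:unused}\\
\ip{w_\alpha}{UU^T}^2\le\frac{\nu r}{4n^2}.\label{eq:coherence}
\end{gather}
\end{definition}

Only \eqref{eq:coherence} will be used. Let $u_1,\dots,u_n\in\real^r$ be the rows of $U$, and let
\[
\rho=\max_{\alpha\in\Us}\ip{w_\alpha}{P}=\max_{i,j}\|u_i-u_j\|_2^2 .
\]
Condition \eqref{eq:coherence} says that $\rho^2\le\nu r/(4n^2)$. The rows sum to zero, so $u_i=\frac1n\sum_j(u_i-u_j)$ and therefore $\|u_i\|_2^2\le\rho$. The entries of $P$ are $u_i^Tu_j$, the entries of $Pb_{(i,j)}$ are $u_k^T(u_i-u_j)$, and $\sum_i\|u_i\|_2^2=r\ge1$. It follows that
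\begin{equation}\label{eq:rho}
\eta(P)\le\rho,\qquad \|Pb_\alpha\|_\infty\le\rho\quad\textrm{for all }\alpha\in\Us,\qquad n\rho\ge1.
\end{equation}

\paragraph{Sampling Model}
As in \cite{tl}, $\Omega=(\alpha_1,\dots,\alpha_m)$ consists of independent uniform draws from $\Us$. That paper also writes the constraints as $\mathcal R_\Omega(X)=\mathcal R_\Omega(M)$, where $\mathcal R_\Omega(X)=\frac Lm\sum_k\ip{X}{w_{\alpha_k}}v_{\alpha_k}$. The $v_\alpha$ are linearly independent, so this is again \eqref{eq:program}. Below, $\eps_1,\dots,\eps_m$ are independent uniform signs, independent of all other random variables.

\section{Proof of Main Result}
\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $M\in\Sym_+$ have rank $r$ and satisfy \eqref{eq:coherence}. Let $m$ pairs be sampled uniformly at random with replacement. Then $M$ is the unique solution of \eqref{eq:program}, equivalently of \eqref{eq:edg}, except with probability at most
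\begin{equation}\label{eq:failure}
n(n+1)\exp\left(-\frac{m}{32\,\nu nr}\right).
\end{equation}
In particular, for $\beta>1$, recovery succeeds with probability at least $1-n^{-\beta}$ if
\begin{equation}\label{eq:new}
m\ge32(\beta+3)\,\nu nr\log n,
\end{equation}
and hence also if
\begin{equation}\label{eq:old}
m\ge nr\log_2\!\left(4\sqrt{8Lr}\,n\right)\left[96\left(\nu+\frac1{nr}\right)\Big(\beta\log n+\log\big(4\log_2(4L\sqrt r)\big)\Big)\right].
\end{equation}
\end{theorem}

The last assertion, under the additional hypothesis \eqref{eq:unused}, is \cite[Theorem 1]{tl}.

The proof has a deterministic part and a probabilistic part. To state the first, we associate with $G\in\Sym$ the symmetric block diagonal matrix
\[
\B(G)=\begin{pmatrix}\rho\,G&0\\0&\diag\big((\PT G)_{ij}\big)_{(i,j)\in\Us}\end{pmatrix}
\]
of order $n+L=n(n+1)/2$. The map $\B$ is linear, and $\|\B(G)\|=\max\{\rho\|G\|,\ \eta(\PT G)\}$.

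\begin{theorem}\label{thm:det}
Let $X\in\Sym_+$ satisfy $\|X\|_*\le\|M\|_*$, and put $\Delta=X-M$. Then
\[
\ip{G}{\Delta}\le2\,\|\B(G)\|\,\|\Delta\|_w\qquad\textrm{for all }G\in\Sym.
\]
\end{theorem}

Thus a supremum over all competitors of $M$ is controlled by the norm of one matrix. The probabilistic part estimates this norm when $G$ is a randomly signed sum of the sampled basis elements.

\subsection{Proof of Theorem \ref{thm:det}}

\begin{proof}
On positive semidefinite matrices the nuclear norm equals the trace, so $\Tr\Delta\le0$. Since $QM=0$, the matrix $Q\Delta Q=QXQ$ is positive semidefinite. By \eqref{eq:holder} and \eqref{eq:rho},
\[
\|Q\Delta Q\|_*=\Tr(Q\Delta Q)=\Tr\Delta-\ip{P}{\Delta}\le\rho\,\|\Delta\|_w .
\]
Now write $G=\PT G+QGQ$. Apply \eqref{eq:holder} to the first term, and the duality of the operator and nuclear norms to the second:
\[
\ip{G}{\Delta}=\ip{\PT G}{\Delta}+\ip{G}{Q\Delta Q}\le\big(\eta(\PT G)+\rho\|G\|\big)\|\Delta\|_w\le2\,\|\B(G)\|\,\|\Delta\|_w .\qedhere
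\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first bound the matrices $\B(w_\alpha)$ and the sum of their squares.

\begin{lemma}\label{lem:variance}
For every $\alpha\in\Us$ we have $\|\B(w_\alpha)\|\le3\rho$. Moreover, $\sum_{\alpha\in\Us}\B(w_\alpha)^2\preceq4n\rho^2I$.
\end{lemma}

\begin{proof}
For the first block, $\|w_\alpha\|=2$ and $w_\alpha^2=2w_\alpha$. So $\|\rho w_\alpha\|=2\rho$, and $\sum_\alpha(\rho w_\alpha)^2\preceq2n\rho^2I$ by \eqref{eq:sumw}.

For the second block, note that
\[
\PT w_\alpha=Pw_\alpha+Qw_\alpha P=(Pb_\alpha)b_\alpha^T+(Qb_\alpha)(Pb_\alpha)^T .
\]
By \eqref{eq:rho}, each entry satisfies
\[
|(\PT w_\alpha)_{ij}|\le\rho\big(|b_\alpha^Te_j|+|b_\alpha^TQe_i|\big)\le(1+\sqrt2)\rho\le3\rho .
\]
The vectors $e_j$ and $Qe_i$ have length at most one. Squaring the first inequality and using \eqref{eq:sumw} gives
\[
\sum_{\alpha\in\Us}(\PT w_\alpha)_{ij}^2\le2\rho^2\sum_{\alpha\in\Us}\big((b_\alpha^Te_j)^2+(b_\alpha^TQe_i)^2\big)\le4n\rho^2 .\qedhere
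\]
\end{proof}

The next two lemmas are standard and do not involve the EDG problem. Their short proofs are in the Appendix.

\begin{lemma}[Symmetrization and contraction \cite{ledoux}]\label{lem:sym}
Let $\mathcal F$ be a fixed, nonempty, uniformly bounded family of real functions on $\Us$. For $\lambda>0$,
\[
\E\exp\Big(\lambda\sup_{f\in\mathcal F}\sum_{k=1}^m\big(\E|f(\alpha_k)|-|f(\alpha_k)|\big)\Big)\le\E\exp\Big(2\lambda\sup_{f\in\mathcal F}\sum_{k=1}^m\eps_kf(\alpha_k)\Big).
\]
\end{lemma}

\begin{lemma}[Ahlswede--Winter bound \cite{aw}]\label{lem:aw}
Let $A_1,\dots,A_m$ be independent random symmetric matrices of order $N$ with $\|A_k\|\le R$ and $\E A_k^2\preceq\sigma^2I$. For $0\le\theta\le1/R$,
\[
\E\exp\Big(\theta\,\Big\|\sum_{k=1}^m\eps_kA_k\Big\|\Big)\le2N\exp(m\sigma^2\theta^2).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the set of normalized deviations
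\[
\K=\left\{\frac{X-M}{\|X-M\|_w}\ :\ X\in\Sym_+,\ X\ne M,\ \|X\|_*\le\|M\|_*\right\}.
\]
It does not depend on $\Omega$, and it is nonempty because $X=0$ is allowed. Every $\Delta\in\K$ satisfies $|\ip{\Delta}{w_\alpha}|\le1$ for all $\alpha$, and $\E|\ip{\Delta}{w_{\alpha_k}}|=1/L$. Define
\[
Z=\sup_{\Delta\in\K}\ \sum_{k=1}^m\Big(\frac1L-|\ip{\Delta}{w_{\alpha_k}}|\Big).
\]
The matrix $M$ is feasible for \eqref{eq:program}. If it is not the unique solution, then some feasible $X\ne M$ has $\|X\|_*\le\|M\|_*$. The corresponding $\Delta\in\K$ is orthogonal to every $w_{\alpha_k}$. Hence failure implies $Z\ge m/L$.

Let $G=\sum_k\eps_kw_{\alpha_k}$, so that $\B(G)=\sum_k\eps_k\B(w_{\alpha_k})$. For $0<\theta\le1/(3\rho)$,
\[
\E\,e^{\theta Z/4}\ \le\ \E\exp\Big(\frac\theta2\sup_{\Delta\in\K}\ip{G}{\Delta}\Big)\ \le\ \E\,e^{\theta\|\B(G)\|}\ \le\ n(n+1)\exp\Big(\frac{4mn\rho^2\theta^2}{L}\Big).
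\]
The first inequality is Lemma \ref{lem:sym} for the functions $\alpha\mapsto\ip{\Delta}{w_\alpha}$. The second is Theorem \ref{thm:det}. The third is Lemma \ref{lem:aw} with $N=n(n+1)/2$ and with the values $R=3\rho$ and $\sigma^2=4n\rho^2/L$ supplied by Lemma \ref{lem:variance}.

Given $0<t\le1$, take $\theta=t/(32n\rho^2)$. This is at most $1/(3\rho)$ because $n\rho\ge1$. With this choice $4n\rho^2\theta^2-t\theta/4=-t^2/(256n\rho^2)$, and Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr\Big(Z\ge\frac{tm}{L}\Big)\le n(n+1)\exp\Big(-\frac{t^2m}{256\,Ln\rho^2}\Big)\le n(n+1)\exp\Big(-\frac{t^2m}{32\,\nu nr}\Big).
\end{equation}
The last step uses $L\le n^2/2$ and $\rho^2\le\nu r/(4n^2)$. The case $t=1$ proves \eqref{eq:failure}.

Since $n(n+1)\le n^3$, condition \eqref{eq:new} makes \eqref{eq:failure} at most $n^{-\beta}$. Finally, $n\ge2$ and $L,r\ge1$ give $\log_2(4\sqrt{8Lr}\,n)\ge4$ and $\log(4\log_2(4L\sqrt r))>0$. So \eqref{eq:old} implies $m\ge384\beta\,\nu nr\log n$, which implies \eqref{eq:new} for $\beta>1$.
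\end{proof}

\begin{remark}
Since $r=\sum_i\|u_i\|_2^2\le n\rho$, condition \eqref{eq:coherence} forces $\nu\ge4r$. Both \eqref{eq:new} and \eqref{eq:old} are therefore at least quadratic in $r$. We do not claim an EDG analogue of the optimal dependence on the rank obtained in \cite{hariri,yan}.
\end{remark}

\subsection{Noisy EDG Completion}

A stability theorem with an unspecified Frobenius error bound is sketched in \cite{tl}. The estimate \eqref{eq:tail} gives an explicit variant, in which both the noise and the error are measured by their mean absolute value.

\begin{corollary}
Let $M$ and $\Omega$ be as in Theorem \ref{thm:main}, with $\beta>1$ and $m\ge128(\beta+3)\nu nr\log n$. With probability at least $1-n^{-\beta}$, the following holds for all $y\in\real^m$ and $\delta\ge0$. If $X=M$ satisfies
\begin{equation}\label{eq:noise}
\frac1m\sum_{k=1}^m|\ip{X}{w_{\alpha_k}}-y_k|\le\delta,
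\end{equation}
then every minimizer $\bar M$ of $\|X\|_*$ over $\Sym_+$ subject to \eqref{eq:noise} satisfies
\[
\frac1L\sum_{\alpha\in\Us}|\ip{\bar M-M}{w_\alpha}|\le4\delta .
\]
\end{corollary}

\begin{proof}
By \eqref{eq:tail} with $t=1/2$, we have $Z<m/(2L)$ with probability at least $1-n^{-\beta}$. Assume this event, and assume $\bar M\ne M$. Since $M$ is feasible, $\|\bar M\|_*\le\|M\|_*$, so $(\bar M-M)/\|\bar M-M\|_w\in\K$. The definition of $Z$ and the triangle inequality give
\[
\frac1{2L}\|\bar M-M\|_w\le\frac1m\sum_{k=1}^m|\ip{\bar M-M}{w_{\alpha_k}}|\le2\delta .\qedhere
\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have proved the exact reconstruction theorem of Tasissa and Lai without a dual certificate. When deviations are measured in the $\ell_1$ norm of the squared distances, all competitors of the true Gram matrix are controlled by the norm of one random matrix. A standard bound on that norm shows that $O(nr\nu\log n)$ uniformly random distances suffice for exact recovery, and for stable recovery in the presence of noise.

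\appendix

The two arguments below are classical. They are included so that the forms and constants used above can be checked directly.

\begin{proof}[Proof of Lemma \ref{lem:sym}]
Let $(\alpha_k')$ be an independent copy of $(\alpha_k)$. By Jensen's inequality, the left side is at most
\[
\E\exp\Big(\lambda\sup_f\sum_k\big(|f(\alpha_k')|-|f(\alpha_k)|\big)\Big)
=\E\exp\Big(\lambda\sup_f\sum_k\eps_k\big(|f(\alpha_k')|-|f(\alpha_k)|\big)\Big).
\]
The equality holds because exchanging $\alpha_k$ with $\alpha_k'$ preserves the joint distribution. The last supremum is at most the sum of $\sup_f\sum_k\eps_k|f(\alpha_k')|$ and $\sup_f\sum_k(-\eps_k)|f(\alpha_k)|$, which have the same distribution. By the Cauchy--Schwarz inequality, the expectation is therefore at most
\[
\E\exp\Big(2\lambda\sup_f\sum_k\eps_k|f(\alpha_k)|\Big).
\]
We now remove the absolute values one at a time. Fix $k$ and condition on everything except $\eps_k$. Let $a(f)$ be the sum of the other $m-1$ terms, with or without their absolute values, and put $s_\pm=\sup_f\big(a(f)\pm f(\alpha_k)\big)$. Then
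\[
\sup_f\big(a(f)+|f(\alpha_k)|\big)=\max\{s_+,s_-\},\qquad
\sup_f\big(a(f)-|f(\alpha_k)|\big)\le\min\{s_+,s_-\}.
\]
So the average of the exponential over $\eps_k$ is at most $\frac12(e^{2\lambda s_+}+e^{2\lambda s_-})$. This is the same average with $|f(\alpha_k)|$ replaced by $f(\alpha_k)$. Doing this for $k=1,\dots,m$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aw}]
Since $\cosh x\le1+x^2$ for $|x|\le1$, and $\|\theta A_k\|\le1$,
\[
\E\,e^{\theta\eps_kA_k}=\E\cosh(\theta A_k)\preceq I+\theta^2\,\E A_k^2\preceq e^{\sigma^2\theta^2}I .
\]
The Golden--Thompson inequality \cite[Section IX.3]{bhatia} states that $\Tr e^{Y+W}\le\Tr(e^Ye^W)$ for real symmetric matrices $Y$ and $W$. Put $S_k=\sum_{j\le k}\eps_jA_j$. By this inequality and independence,
\[
\E\Tr e^{\theta S_k}\le\Tr\big(\E\,e^{\theta S_{k-1}}\;\E\,e^{\theta\eps_kA_k}\big)\le e^{\sigma^2\theta^2}\,\E\Tr e^{\theta S_{k-1}},
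\]
where the last step uses $\E\,e^{\theta S_{k-1}}\succeq0$. Starting from $S_0=0$, we get $\E\Tr e^{\theta S_m}\le Ne^{m\sigma^2\theta^2}$. The lemma follows because $e^{\theta\|S_m\|}\le\Tr e^{\theta S_m}+\Tr e^{-\theta S_m}$ and $-S_m$ has the same distribution as $S_m$.
\end{proof}

\end{document}
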